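# Sharp Gaussian Approximation for High-Dimensional Spectral Density Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Jiang, McElroy and Shao (2022) approximated the maximal deviation of a lag-window spectral estimator by a Gaussian maximum. Up to logarithms, their error is $l/n^{1/9}$, where $l$ is the bandwidth and $n$ the sample size. Under the same conditions we prove the bound $\sqrt{l/n}$ and show that it is attained. If the boundary observations are retained in the covariance of the Gaussian process, the error falls to $n^{-1/2}+l/n$, and this order is also attained. Both rates are sharp up to powers of the logarithm of the sample size and dimension, and the dependence across series is unrestricted. Consequently the bootstrap global test is valid for bandwidths nearly as large as $n$. The proofs rest on bounds for high-order derivatives of Gaussian orthant probabilities. They also give a nearly $n^{-1/2}$ central limit theorem over rectangles for strongly mixing sums with arbitrary correlations.

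## 1 Introduction

Tests and confidence bands for a spectral density matrix depend on the distribution of the largest estimation error. Let $\hat f_{ij}$ be a lag-window estimator with bandwidth $l$, computed from $n$ observations of a $p$-dimensional series. For a set $\mathcal I$ of $r$ entries and a set $\mathcal J$ of frequencies, the statistic of interest is
$$\mathcal T=\sup_{\omega\in\mathcal J}\max_{(i,j)\in\mathcal I}\frac nl\,|\hat f_{ij}(\omega)-f_{ij}(\omega)|^2 .$$

Gumbel limits for statistics of this kind, over well separated frequencies, are due to Liu and Wu (2010), Rosuel et al. (2021) and Krampe and Paparoditis (2022). Kreiss et al. (2024) give a Gaussian approximation for a single series. The closest work is Chang, Jiang, McElroy and Shao (2022), cited below as CJMS. Their main result, Proposition 1, allows arbitrary dependence across series. It bounds the Kolmogorov distance between $\mathcal T$ and a Gaussian analogue by $l/n^{1/9}$ times logarithms, so it requires $l\ll n^{1/9}$.

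For independent sums, the theory begun by Chernozhukov et al. (2013) has recently become nearly sharp without covariance restrictions. The rate $n^{-1/4}$ of Chernozhukov et al. (2022) was improved to $n^{-1/3}$ by Gao and Zhang (2026), and then to $n^{-1/2}$ by Lopes and Masini (2026) and Chernozhukov et al. (2026). Less is known under dependence. Chang et al. (2024) obtain $n^{-1/9}$ under strong mixing. The faster rates of Bong et al. (2023) for $m$-dependent sums, and of Su and Sun (2026) for martingales, restrict the covariance matrix. So does the second-order theory of Koike (2024). These restrictions fail in our problem, because estimates at nearby frequencies are almost collinear.

We determine the approximation error for $\mathcal T$ up to logarithms, under the conditions of CJMS. With their Gaussian process its worst-case order is $\sqrt{l/n}$. That process ignores certain products near the two ends of the sample. When those products are restored, the worst-case order is $n^{-1/2}+l/n$. Remark 2 describes the method and its sources.

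Section 2 states the upper and lower bounds and treats the bootstrap. Section 3 applies them to global testing, and Section 4 lists what remains open. The proofs follow the references.

*Notation.* We write $[k]=\{1,\dots,k\}$ and $\iota=\sqrt{-1}$. For vectors, $|\cdot|$ is the Euclidean norm, $|\cdot|_\infty$ is the maximum norm, and inequalities are coordinatewise. The Frobenius and operator norms are $\|\cdot\|_{\rm F}$ and $\|\cdot\|_{\rm op}$, and $\|X\|_k=(\mathbb E|X|^k)^{1/k}$. The full contraction of two tensors is $T:D$, and $T[v_1,\dots,v_k]=T:(v_1\otimes\cdots\otimes v_k)$.

## 2 Technical results

### 2.1 Preliminary

Let $x_t\in\mathbb R^p$ be weakly stationary, with mean $\mu$ and autocovariances $\Gamma(k)=\{\gamma_{ij}(k)\}=\mathrm{Cov}(x_{t+k},x_t)$. Put $\mathring x_t=x_t-\mu$. Let $\hat\gamma_{ij}(k)$ be the sample autocovariance, centred at the sample mean $\bar x$ and divided by $n$. The flat-top window $\mathcal W$ equals 1 on $[-c_0,c_0]$, vanishes outside $[-1,1]$ and is linear in between, where $c_0\in(0,1]$. Set
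$$w_k(\omega)=\frac{\mathcal W(k/l)e^{-\iota k\omega}}{2\pi},\qquad \hat f_{ij}(\omega)=\sum_k w_k(\omega)\hat\gamma_{ij}(k),\qquad f_{ij}(\omega)=\frac1{2\pi}\sum_k\gamma_{ij}(k)e^{-\iota k\omega}.$$

With $\tilde n=n-2l$, define
$$V_{ij}(\omega)=\frac1{\sqrt{nl}}\sum_{s=1}^n\sum_{t=1}^{n}w_{s-t}(\omega)\{\mathring x_{i,s}\mathring x_{j,t}-\gamma_{ij}(s-t)\},$$
$$\check V_{ij}(\omega)=\frac1{\sqrt{\tilde nl}}\sum_{s=1}^n\sum_{t=l+1}^{n-l}w_{s-t}(\omega)\{\mathring x_{i,s}\mathring x_{j,t}-\gamma_{ij}(s-t)\}.$$
Let $Z$ and $\check Z$ be centred Gaussian processes whose real and imaginary parts have the same covariances as those of $V$ and $\check V$. CJMS use $\check Z$. Write $\mathcal T^G=\sup_{\mathcal J}\max_{\mathcal I}|Z_{ij}(\omega)|^2$, define $\check{\mathcal T}^G$ likewise, and put
$$\varrho=\sup_{u\ge0}|\mathbb P(\mathcal T\le u)-\mathbb P(\mathcal T^G\le u)|,\qquad \check\varrho=\sup_{u\ge0}|\mathbb P(\mathcal T\le u)-\mathbb P(\check{\mathcal T}^G\le u)|.$$

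### 2.2 Gaussian approximation

The three conditions below are those of CJMS. In particular, moments beyond the second need not be stationary.

**Condition 1.** $\mathbb E\exp(C_1x_{j,t}^2)\le C_2$ for all $j$ and $t$.

**Condition 2.** The strong mixing coefficients of $\{x_t\}$ satisfy $\alpha(k)\le C_3e^{-C_4k}$.

**Condition 3.** $\mathrm{Var}[\mathrm{Re}\{e^{-\iota\phi}\check V_{ij}(\omega)\}]\ge C_5$ for all $(i,j)\in\mathcal I$, $\omega\in\mathcal J$ and real $\phi$.

Here $C_1,\dots,C_5$ are positive. In each result, $C$ depends only on $c_0$ and the constants in the hypotheses.

**Theorem 1.** *Let Conditions 1–3 hold, and let $\mathcal I\subset[p]^2$ and $\mathcal J\subset[-\pi,\pi)$ be any nonempty sets, with $r=|\mathcal I|$. There is a constant $C$ such that the following hold whenever $C\log n\le l\le n/4$.*

(i) $\check\varrho\le C\sqrt{l/n}\,\log^C(nr)$.

(ii) $\varrho\le C(n^{-1/2}+l/n)\log^C(nr)$.

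(iii) *Without Condition 3, both bounds hold if the suprema are restricted to $u\ge u_0$, for any fixed $u_0>0$.*

**Theorem 2.** *There is a constant $C$ such that, whenever $C\le l\le n/4$, each of the following occurs for some series and some $\mathcal I$, with $\mathcal J=\{\pi/2\}$. In each case Conditions 1–3 hold with constants depending only on $c_0$.*

(i) *$r\le2$ and $\check\varrho\ge C^{-1}\sqrt{l/n}$.*

(ii) *$r\le n^2+1$ and $\varrho\ge(n^{-1/2}+l/n)/\log^Cn$.*

**Remark 1.** (a) For $l\asymp\log n$, the rate improves from $n^{-1/9}$ to $n^{-1/2}$. The admissible bandwidths extend from $l\ll n^{1/9}$ to $l\ll n/\log^{2C}(nr)$. By Theorem 2(i), the approximation of CJMS can fail when $l\asymp n$.

(b) The trimming in $\check V$ destroys exact linear relations such as $\hat f_{ji}=\overline{\hat f_{ij}}$, and this costs $\sqrt{l/n}$. In part (ii), the term $l/n$ comes from kurtosis and $n^{-1/2}$ is the influence of one observation. Skewness cancels to first order because $\mathcal T$ is two-sided.

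(c) The exponent $C$ produced by our proof is large. The improvement is polynomial in $n$ whenever $\log r=n^{o(1)}$. If $\log r$ is itself a power of $n$, the bound of CJMS can be the smaller one.

Theorem 1 follows from a result for arbitrary lag weights. For each $j\in[d]$, fix a pair $\chi(j)\in[p]^2$ and real weights with $|a_j(k)|\le1$ and $a_j(k)=0$ for $|k|>l$. Put
$$\hat S_j=\sqrt{n/l}\,\sum_ka_j(k)\{\hat\gamma_{\chi(j)}(k)-\gamma_{\chi(j)}(k)\}.$$
Define $V_j$ and $\check V_j$ as in Section 2.1, using the pair $\chi(j)$ and the weights $a_j(k)$ in place of $w_k(\omega)$. Let $\Sigma=\mathrm{Cov}(V)$ and $Z\sim N(0,\Sigma)$.

**Proposition 1.** *Let Conditions 1 and 2 hold, let $1\le l\le n/4$, and put $L=\log(nd)$. Suppose $\min_j\Sigma_{jj}\ge C_0^{-1}L^{-C_0}$ for a constant $C_0$. Then $|\mathbb P(\hat S\in A)-\mathbb P(Z\in A)|$ is at most*

(i) *$C\sqrt{l/n}\,L^C$ for every rectangle $A$;*

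(ii) *$C(n^{-1/2}+l/n)L^C$ for every rectangle with $A=-A$.*

Part of the same proof extends the sample-size rate of Lopes and Masini (2026) and Chernozhukov et al. (2026) from independent to mixing sums.

**Proposition 2.** *Let $X_1,\dots,X_n\in\mathbb R^d$, $n\ge2$, be centred and satisfy Condition 2, with $\mathbb E\exp(C_1|X_{j,t}|)\le C_2$. Stationarity is not assumed. Suppose $V=n^{-1/2}\sum_tX_t$ has covariance $\Sigma$ with $\min_j\Sigma_{jj}\ge C_5$, and let $Z\sim N(0,\Sigma)$. Then, for every rectangle $A$,*
$$|\mathbb P(V\in A)-\mathbb P(Z\in A)|\le Cn^{-1/2}\log^C(nd).$$

**Remark 2.** We use Slepian–Stein interpolation with a recursive boundary estimate, as in Götze (1991) and Chernozhukov et al. (2023). The smoothing covariance $s\Sigma+\sigma^2I$ also appears in Lopes and Masini (2026). That paper, Fang et al. (2023) and Gao and Zhang (2026) bound low-order derivatives through the faces of a polytope. Cumulant expansions of Stein's identity go back to Barbour (1986).

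Two ingredients appear to be new. The first is a version of Nazarov's inequality whose bound is proportional to the probability of the polytope (Lemma L1). Unlike the absolute bounds of Nazarov and of De et al. (2024), it can be iterated. It shows that high-order derivatives involve only sparse directions.

The second is to differentiate with respect to the noise level $\sigma$. An error of order $n^{-1/2}/\sigma$ at level $\sigma$ then integrates to $n^{-1/2}\log n$. As a result, scalar cumulant bounds suffice, and the covariance of a summand need not be dominated by the covariance of the sum. Such domination is automatic for independent sums but false for mixing ones.

### 2.3 Parametric bootstrap

**Condition 4.** The kernel $\mathcal K$ is even, Lipschitz and positive definite, with $\mathcal K(0)=1$ and $|\mathcal K(u)|\le C_6|u|^{-\vartheta}$ for some $\vartheta>1$.

Let $\{\varepsilon_t\}$ be centred Gaussian variables, independent of the data $\mathcal X$, with $\mathrm{Cov}(\varepsilon_s,\varepsilon_t)=\mathcal K\{(s-t)/b\}$. The bootstrap statistic of CJMS is
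$$\mathcal T^*=\sup_{\omega\in\mathcal J}\max_{(i,j)\in\mathcal I}\frac1{\tilde nl}\Big|\sum_{t=l+1}^{n-l}\varepsilon_t\sum_kw_k(\omega)\{(x_{i,t+k}-\bar x_i)(x_{j,t}-\bar x_j)-\hat\gamma_{ij}(k)\}\Big|^2 .$$

**Proposition 3.** *Let Conditions 1–4 hold and let $C\log n\le l\le b\le n/4$. With probability at least $1-1/n$,*
$$\sup_u|\mathbb P(\mathcal T\le u)-\mathbb P(\mathcal T^*\le u\mid\mathcal X)|\le e_n:=C\{(l/b)^{1/2}+(b/n)^{1/10}\}\log^C(nr).$$

## 3 Application: global hypothesis testing

Consider the hypothesis $H_0$ that $f_{ij}(\omega)=0$ on $\mathcal I\times\mathcal J$. The test of CJMS rejects when $T_n=\sup_{\mathcal J}\max_{\mathcal I}(n/l)|\hat f_{ij}(\omega)|^2$ exceeds $\widehat{\rm cv}_\alpha$, the conditional $(1-\alpha)$-quantile of $\mathcal T^*$.

**Theorem 3.** *Fix $\alpha\in(0,1)$ and assume the conditions of Proposition 3.*

(i) *Under $H_0$, $|\mathbb P(T_n>\widehat{\rm cv}_\alpha)-\alpha|\le Ce_n$.*

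(ii) *If $e_n\to0$ and $\sup_{\mathcal J}\max_{\mathcal I}|f_{ij}(\omega)|\ge C\sqrt{l\log(nr)/n}$, then $\mathbb P(T_n>\widehat{\rm cv}_\alpha)\to1$.*

With $b\asymp\sqrt{nl}$, this extends the size and consistency guarantees in Theorem 1 of CJMS to all bandwidths up to $n$ divided by a power of $\log(nr)$.

## 4 Discussion

Theorems 1 and 2 settle the powers of $n$ and $l$ in the Gaussian approximation of $\mathcal T$. They do not settle the power of $\log r$. An improvement there would have to begin with Lemma L1. We also make no claim that the bootstrap rate in Proposition 3 is sharp. It remains open whether a data-driven calibration can reach the accuracy of Theorem 1(ii).

# Supplementary material

We take $\mu=0$ and discard the series that do not occur in the statistic, so $p\le2d$. Put
$$L=\log(nd),\qquad \epsilon=n^{-1/2},\qquad \delta=\sqrt{l/n},\qquad Q=\lceil L\rceil,\qquad h=\lceil L^5\rceil .$$
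The upper bounds are trivial for bounded $L$, so we assume that $L$ is large. The positive constants $C$ and $c$ may change from line to line.

We write $a\lesssim a'$ if $|a|\le L^Ca'$. For a random variable, $X\prec a$ means that $\|X\|_k\le(kL)^Ca$ for all $k\ge2$. A quantity is *negligible* if it is $O(e^{-C'L})$ for every fixed $C'$. Joint cumulants are denoted by $\kappa$. We use three standard facts.

**(F1)** If $X\prec a$, then for each fixed $C'$ we have $X\lesssim a$ outside an event of probability $e^{-L^{C'}}$. The relation $\prec$ is preserved by a maximum of $e^{L^C}$ variables. By a net argument, it is also preserved by the supremum of a seminorm or bilinear form over $e^{L^C}$ ellipsoids of dimension $L^C$.

**(F2)** Suppose $k$ variables with $\|\cdot\|_{4k}\le a$ split into two nonempty groups with mixing coefficient $\alpha$. By Davydov's inequality, their joint cumulant is at most $(Cka)^k\alpha^{1/2}$ in modulus. Also, $k$ independent copies of a sequence have joint mixing coefficients at most $k\alpha(\cdot)$ (Bradley, 2005, Theorem 5.1).

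**(F3)** (Nazarov's inequality; Chernozhukov et al., 2017.) If a Gaussian vector $G\in\mathbb R^d$ has all variances at least $a^2$, then $\max_j(G_j-y_j)$ has density at most $(\sqrt{2\log d}+2)/a$.

## A Proof of Proposition 1

Let $\lambda=\sqrt n\,\bar x$ and $\bar a_j=\sum_ka_j(k)$. For $\chi(j)=(i,i')$ put $q_j(z)=-(nl)^{-1/2}\bar a_jz_iz_{i'}$, and define
$$S=V+q(\lambda).$$
All but $2l$ of the row sums of the matrix $\{a_j(s-t)\}_{s,t\le n}$ equal $\bar a_j$, and the others are $O(l)$. The same holds for its column sums. Expanding the sample centring and applying Lemma L3 below gives
$$\hat S_j-S_j\prec(nl)^{-1/2}(\epsilon l^{3/2}+\epsilon^2l^2+1)\le C(\epsilon+\delta^2).\tag{A.1}$$
The term 1 accounts for $\sum_k|k||\gamma_{\chi(j)}(k)|$. By (F1) and (F3), it suffices to treat $S$.

Append the coordinates $-S_j$, and keep writing $d$ for the dimension. Rectangles then become orthants $\{z\le y\}$. In case (i) let $\mathcal Y=\mathbb R^d$. In case (ii) let $\mathcal Y$ consist of those $y$ that give each coordinate and its negative the same threshold. We must bound
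$$\rho=\sup_{y\in\mathcal Y}|\mathbb P(S\le y)-\mathbb P(Z\le y)|.$$

### A.1 Auxiliary lemmas

The six lemmas are proved in Section F.

Let $G\sim N(0,\Omega)$ be nondegenerate and of dimension at most $d$. Write $P(y)=\mathbb P(G\le y)$ and $\sigma_{j|I}^2=\mathrm{Var}(G_j\mid G_I)$.

**Lemma L1.** *For each $y$ there is a set $I$ of at most $\log_2\{2/P(y)\}$ indices such that*
$$\sum_j\sigma_{j|I}\,\partial_jP(y)\le CP(y)\log^4\{ed/P(y)\}.$$

For a set $\mathcal U$ of vectors and a tensor $D$, let $\|D\|_{\mathcal U}$ be the infimum of $\sum_i|c_i|$ over representations $D=\sum_ic_i\,v_{i1}\otimes\cdots\otimes v_{ik}$ with all factors in $\mathcal U$. Thus
$$|T:D|\le\|D\|_{\mathcal U}\sup_{v_1,\dots,v_k\in\mathcal U}|T[v_1,\dots,v_k]|.$$
Let $\mathcal U_m(\Omega)$ be the set of vectors $v$ with at most $m$ nonzero entries and $v^\top\Omega v\le1$.

**Lemma L2.** *Suppose the eigenvalues of $\Omega$ lie in $[e^{-3L},e^{3L}]$, and let $\mathcal U=\mathcal U_{L^9}(\Omega)$. For $1\le k\le L^3$ and all $y$ and $j$,*
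$$\|\nabla^kP(y)\|_{\mathcal U}\le L^{22k},\qquad \|\nabla^k\partial_jP(y)\|_{\mathcal U}\le L^{22k}\partial_jP(y)+e^{-L^4}.$$

**Lemma L3.** *Let $X_1,\dots,X_N$, $N\le n$, be centred real variables with $X_t\prec a$. Suppose their mixing coefficient at each lag $i\ge H$ is at most $e^{-i/H}$, where $H\ge1$. If $U=\sum_tX_t$ and $\|U\|_2\le\theta$, then for all $k\ge2$,*
$$\|U\|_k\le(kHL)^C(\theta+a),\qquad |\kappa_k(U)|\le(kHL)^{Ck}(\theta+a)^2a^{k-2}.$$
*The second bound also holds for the joint cumulant of $k$ jointly mixing sums with the same $\theta$ and $a$.*

For the next lemma, let $\xi=(\xi_1,\dots,\xi_N)$, $N\le n$, be a sequence of centred random vectors. Let $\xi^{(0)}=\xi,\xi^{(1)},\dots$ be independent copies. A *hybrid* is obtained from $(\xi^{(0)}_{\le m},\xi^{(1)}_{>m})$, for some $m$, by multiplying the terms in one time interval by a number in $[0,1]$. A *data direction* is a vector $\xi_t^{(i)}$, placed at time $t$ and extended by zero.

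**Lemma L4.** *There is an absolute constant $C_*$ with the following property. Let $\xi$ have at most $e^{CL}$ entries, each $\prec e^{CL}$, and mixing coefficient at most $e^{-L^4}$ at lag 2. Let $H$ be a smooth function such that, at every hybrid and for all $k\le2Q$:*

- *each partial derivative of order $k$ has $\|\cdot\|_2\le e^{L^3}$;*
- *each derivative along $k$ data directions has $\|\cdot\|_2\le e^{CL}L^{-C_*k}$.*

*Then for each scalar entry $\xi_a$, up to a negligible error,*
$$\mathbb E\{\xi_aH(\xi)\}=\sum_{1\le k<Q}\frac1{k!}\sum_{a_1,\dots,a_k}\kappa(\xi_a,\xi_{a_1},\dots,\xi_{a_k})\,\mathbb E\,\partial_{a_1}\!\cdots\partial_{a_k}H(\xi).\tag{A.2}$$

For polynomial $H$, formula (A.2) summed over all $k$ is exact, by the relation between moments and cumulants.

We now specialize (A.2) to quadratic forms. Stack the data as $x\in\mathbb R^{np}$, with covariance $\mathsf C$. For symmetric $A$, write
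$$U_A=x^\top Ax-\mathrm{tr}(A\mathsf C),\qquad \tilde A=\mathsf C^{1/2}A\mathsf C^{1/2}.$$
Let $\tilde x=\sum_{i=1}^me^{2\pi\iota i/m}x^{(i)}$, and let $\tilde{\mathbb E}$ denote expectation over these independent copies. Products of between 1 and $m-1$ entries of $\tilde x$ have mean zero. A product of $m$ entries has mean $m$ times the corresponding cumulant of $x$ (Good, 1975).

Suppose $S_j(x)=x^\top A_jx+\text{const}$, and take $H=(A_0x)_a\Psi(S)$. After summation over $a$, the $k$th term of (A.2) is the expectation of
$$\frac1{(k+1)!}\,\tilde{\mathbb E}\,\partial_u^k\big\{\tilde x^\top A_0(x+u\tilde x)\,\Psi(S(x+u\tilde x))\big\}_{u=0},\qquad m=k+1,$$
where derivatives are extended multilinearly to complex directions. The term with no derivative on $\Psi$ is $\mathrm{tr}(A_0\mathsf C)\Psi(S)$. So (A.2) becomes
$$\mathbb E\{U_{A_0}\Psi(S)\}=\sum_{i\ge1}\mathbb E\{\Theta_i:\nabla^i\Psi(S)\}.\tag{A.3}$$

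The entry of $\Theta_i$ belonging to matrices $A_0,A_1,\dots,A_i$ is a linear combination, with bounded total weight, of terms
$$\tilde{\mathbb E}(X_0X_1\cdots X_i),\qquad X_j\in\{\tilde x^\top A_jx,\ \tilde x^\top A_j\tilde x\}.\tag{A.4}$$
In each term, $m$ equals the total degree in $\tilde x$. Every proper subproduct therefore has mean zero, so (A.4) is also the joint cumulant of $X_0,\dots,X_i$ given $x$.

In particular, $\Theta_1$ is the sum of $2x^\top A_0\mathsf CA_1x$, a linear form in $x$ involving third cumulants, and a constant. Its mean is $\mathrm{Cov}(U_{A_0},U_{A_1})$.

**Lemma L5.** *Let $A$ be symmetric, with entries bounded by $a$, and supported on at most $L^C$ series and $N$ consecutive times. Then both $U_A$ and $(x^\top A\mathsf CAx)^{1/2}$ are $\prec\|\tilde A\|_{\rm F}+\sqrt N\,a$.*

For $v\in\mathbb R^d$ with at most $L^9$ nonzero entries, write $v^\top S=x^\top A_vx+\text{const}$ with $A_v$ symmetric, and put
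$$\theta_v^2=v^\top\Sigma v+|v|^2/l .$$
The entries of $A_v$ are $\lesssim|v|/\sqrt{nl}$. Its rows have absolute sum $\lesssim\delta|v|$ and Euclidean norm $\lesssim\epsilon|v|$.

Cut $[n]$ into consecutive intervals $I_i$ of length $l+h$, the last possibly shorter. Let $V^{[i]}$ collect the terms of $V$ with $\max(s,t)\in I_i$. Put $\lambda_I=n^{-1/2}\sum_{t\in I}x_t$ and $\mathcal U'=\mathcal U_{L^{10}}(\mathrm{Cov}\,\lambda+I_p/l)$.

**Lemma L6.** *For such $v$, for $u\in\mathcal U'$ and for every interval $I\subset[n]$:*

(a) *$v^\top V^{[i]}\prec\delta\theta_v$ and $u^\top\lambda_I\prec\sqrt{|I|/n}+\delta$;*

(b) *$\|\tilde A_v\|_{\rm F}\lesssim\theta_v$ and $\|\tilde A_v\|_{\rm op}\lesssim\delta\theta_v$;*

(c) *$v^\top q(z)=\sum_ic_i(u_i^\top z)^2$ for some $u_i\in\mathcal U'$ with $\sum_i|c_i|\lesssim\delta\theta_v$.*

### A.2 The interpolation

Fix $y\in\mathcal Y$ and a large constant $\beta$. No constant $C$ below depends on $\beta$. Set
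$$\tau=\delta^2L^{2\beta},\qquad\sigma_0=(\epsilon+\delta^2)L^{2\beta}.$$
We may assume $\sigma_0\le1/2$, since otherwise there is nothing to prove. Then $\tau\le\min(\sigma_0,l\sigma_0^2)$ and $\delta\le L^{-\beta}$.

Let $g\sim N(0,I_d)$ be independent of $Z$. For $s\in[0,1]$ and $\sigma\in[\sigma_0,1]$ define
$$\Phi_{s,\sigma}(z)=\mathbb P(z+\sqrt sZ+\sigma g\le y),\qquad \psi_{s,\sigma}=-\sum_j\partial_j\Phi_{s,\sigma},\qquad \mathcal U_{s,\sigma}=\mathcal U_{L^9}(s\Sigma+\sigma^2I_d).$$
Since $\Sigma_{jj}\le C$, each $v\in\mathcal U_{s,\sigma}$ satisfies
$$|v|\le1/\sigma,\qquad v^\top\Sigma v\le1/s,\qquad v^\top\Sigma v\lesssim(s+\sigma^2)^{-1}.$$
The heat equation gives $\partial_\sigma\Phi=\sigma\sum_j\partial_j^2\Phi$. As $\sigma|v_j|\le1$, Lemma L2 yields, for $k\le L^3-1$,
$$\|\nabla^k\Phi_{s,\sigma}\|_{\mathcal U_{s,\sigma}}\le L^{22k},\qquad \|\nabla^k\partial_\sigma\Phi_{s,\sigma}\|_{\mathcal U_{s,\sigma}}\le L^{22(k+1)}\psi_{s,\sigma}+de^{-L^4}.\tag{A.5}$$

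By (F3), $\psi_{s,\sigma}\lesssim(s+\sigma^2)^{-1/2}$. Moreover, $|\partial_j\Phi|$ is bounded both by the $j$th marginal density and by $\Phi^{1/2}/\sigma$. Hence $\psi_{s,\sigma}(z)$ is negligible unless $|\max_j(z_j-y_j)|\le L^C(s+\sigma^2)^{1/2}$. Write $c_s=\sqrt{1-s}$. The definition of $\rho$ and (F3) then give
$$\mathbb E\,\psi_{s,\sigma}(c_sS)\lesssim1+\rho/\sigma\qquad(s\le\tau).\tag{A.6}$$

Put $F(s)=\mathbb E\,\Phi_{s,\sigma_0}(c_sS)$. Step 1 compares $F(0)$ with $F(\tau)$ by expanding in individual observations. At $s=\tau$ the Gaussian component dominates a whole block $V^{[i]}$, so Step 2 can compare $F(\tau)$ with $F(1)$ by expanding in blocks. Step 3 removes the smoothing.

### A.3 Step 1: from $F(0)$ to $F(\tau)$

Fix $s\le\tau$ and write $\Phi=\Phi_{s,\sigma_0}$. Then
$$2F'(s)=\mathbb E\{\Sigma:\nabla^2\Phi(c_sS)-c_s^{-1}S^\top\nabla\Phi(c_sS)\}.$$
We apply Lemma L4 to $H=(A_jx)_a\,\partial_j\Phi(c_sS)$, with each $\xi_t$ a stretch of $h$ observations.

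To check its hypotheses, note that $|A_jz|_\infty\prec\epsilon$ at any hybrid $z$, by Lemma L3. So the first two derivatives of $S$ along data directions are $\prec\epsilon$ in the maximum norm. The same holds for the derivative of $(A_jx)_a$. By (A.5) and the chain rule, a derivative of $H$ along $k$ data directions has norm at most $e^{CL}(L^C\epsilon/\sigma_0)^{k/2}$. Partial derivatives have norm at most $e^{CL^2}$. The lemma therefore applies when $\beta$ is large.

By (A.3), $-2F'(s)=\mathcal R(\sigma_0)$ up to a negligible error, where
$$\mathcal R(\sigma)=\sum_{k=1}^Q\mathbb E\{T_k:\nabla^k\Phi_{s,\sigma}(c_sS)\},$$
$$T_1=\mathbb ES/c_s,\qquad T_2=\Theta_1-\Sigma,\qquad T_{i+1}=c_s^{i-1}\Theta_i\quad(i\ge2).$$
Here $\Theta_i$ is viewed as a tensor of order $i+1$. The tensors $T_k$ do not depend on $\sigma$.

We evaluate them on vectors of $\mathcal U_{s,\sigma}$. Since $s\le l\sigma^2$, each such vector has $\theta_v\lesssim\theta:=(s+\sigma^2)^{-1/2}$.

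*The tensor $T_1$ and the mean of $T_2$.* Lemma L6 gives $v^\top q(\lambda)\prec\delta\theta$. Hence $T_1[v]\lesssim\delta\theta$ and
$$\mathbb ET_2[v,v']=(\mathrm{Cov}\,S-\mathrm{Cov}\,V)[v,v']\lesssim\delta\theta^2.$$

*The fluctuation of $T_2$.* We have $\|\tilde A_v\tilde A_{v'}\|_{\rm F}\lesssim\delta\theta^2$, and the entries of $A_v\mathsf CA_{v'}$ are $\lesssim\epsilon^2/\sigma^2$. By Lemma L5, the centred quadratic part is $\prec\delta\theta^2+\epsilon/\sigma^2$.

The linear part consists of multiples of
$$\sum_{a,a',a''}(A_v)_{aa'}\,\kappa(x_a,x_{a'},x_{a''})\,(A_{v'}x)_{a''}$$
and of the same expression with $v$ and $v'$ exchanged. By (F2), its coefficients are $\lesssim(nl)^{-1/2}\delta/\sigma^2=\epsilon^2/\sigma^2$. So it is $\prec\epsilon/\sigma^2$.

*The higher tensors.* By (F1) and Lemma L5, outside an event of probability $e^{-L^4}$,
$$x^\top A_v\mathsf CA_vx\lesssim\theta^2\quad\text{and}\quad|A_vx|_\infty\lesssim\epsilon/\sigma\qquad\text{for all }v\in\mathcal U_{s,\sigma}.$$
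In the quadratic factors of (A.4), delete the entries whose two times differ by more than $Qh$. By (F2), this changes (A.4) by at most $e^{-L^4}$. Given $x$, each factor is now a mixing sum with variance $\lesssim\theta^2$ and with terms $\prec\epsilon/\sigma$. Since (A.4) is their joint cumulant, Lemma L3 applied to real and imaginary parts gives
$$|\Theta_i[v_0,\dots,v_i]|\le L^{Ci}\theta^2(\epsilon/\sigma)^{i-1}.$$

The exceptional events are harmless, because all these quantities have second moments at most $e^{CL^2}$. Combining the bounds with (A.5) and (A.6), and summing a geometric series in $i$, we get $\mathcal R(1)\lesssim\delta$ and
$$\mathcal R'(\sigma)\lesssim\Big(\frac{\delta+\epsilon/\sigma}{s+\sigma^2}+\frac\epsilon{\sigma^2}\Big)\Big(1+\frac\rho\sigma\Big).$$
Now integrate over $\sigma\in[\sigma_0,1]$ and $s\in[0,\tau]$. Using $\int_0^\tau(s+\sigma^2)^{-1}ds\lesssim\min(1,\tau/\sigma^2)$ and $\tau\le\sigma$, we obtain
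$$F(0)-F(\tau)\lesssim\delta\sqrt\tau+\epsilon+(\delta+\epsilon/\sigma_0)\rho\le\sigma_0+2L^{-\beta}\rho.\tag{A.7}$$

### A.4 Step 2: from $F(\tau)$ to $F(1)$

Let $Y=(V,\lambda)=\sum_iY^{[i]}$, where $Y^{[i]}=(V^{[i]},\lambda_{I_i})$. The mixing coefficient of these blocks at lag 2 is at most $\alpha(h)\le e^{-L^4}$. Let $(Z,\lambda^G)$ be centred Gaussian with the covariance of $Y$.

For $z=(z_1,z_2)\in\mathbb R^d\times\mathbb R^p$, $t\in[0,1]$ and $0\le k<Q$, define
$$H^{(k)}(z)=\frac{c_\tau^k}{k!}\,q(z_2)^{\otimes k}:\nabla^k\Phi_{\tau,\sigma}(c_\tau z_1),\qquad H_t^{(k)}(z)=\mathbb EH^{(k)}\{z+\sqrt t(Z,\lambda^G)\},$$
and put $H_t=\sum_{k<Q}H^{(k)}_t$. Write
$$s=\tau+(1-\tau)t\ge t,\qquad \eta=\delta/\sqrt s+\epsilon/\sigma\le2L^{-\beta}.$$
Then $\delta\theta_v\le\eta$ for $v\in\mathcal U_{s,\sigma}$. By Taylor's formula, (A.5) and Lemma L6, $F(\tau)$ differs from the value of $\mathbb EH_0(Y)$ at $\sigma=\sigma_0$ by at most $(L^C\eta)^Q$. This is negligible.

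*Derivatives.* Let $\mathcal V$ consist of the vectors $(v,0)$ with $v\in\mathcal U_{s,\sigma}$ and $(0,u)$ with $u\in\mathcal U'$. Put $|z|_*=1+\sup_{u\in\mathcal U'}|u^\top z_2|$. We claim that for $i\le2Q^2$,
$$\|\nabla^iH_t^{(k)}(z)\|_{\mathcal V}\le L^{C(i+k+1)}\eta^k|z|_*^{2k},\tag{A.8}$$
and that $\partial_\sigma H_1^{(k)}$ obeys the same bound.

Indeed, let $M=\mathrm{Cov}(\lambda^G,Z)$. Gaussian integration by parts gives
$$H^{(k)}_t(z)=\frac{c_\tau^k}{k!}\sum_{j=0}^{2k}\frac{(c_\tau t)^j}{j!}\big\{\mathbb E\nabla^j(q^{\otimes k})(z_2+\sqrt t\lambda^G)\cdot M^{\otimes j}\big\}:\nabla^{k+j}\Phi_{s,\sigma}(c_\tau z_1),$$
where each copy of $M$ joins one derivative of $q^{\otimes k}$ to one derivative of $\Phi$. Differentiate this formula. Expand the derivative of $\Phi$ by (A.5), and then expand each factor $v^\top q$ by Lemma L6(c). Each copy of $M$ contributes $t|u^\top Mv|\le t/\sqrt s\le1$, and each $u^\top\lambda^G$ has variance at most 1. This proves (A.8). For $\partial_\sigma H_1^{(k)}$, use the second part of (A.5) and $\psi_{1,\sigma}\lesssim1$.

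*Cumulants.* Let $K_i$ be the $i$th cumulant tensor of $Y$. By Lemmas L6(a) and L3,
$$|K_i[v_1,\dots,v_i]|\le L^{Ci}(s+\sigma^2)^{-1}\eta^{i-2}\qquad(v_1,\dots,v_i\in\mathcal V,\ 3\le i\le Q).\tag{A.9}$$
Define the differential operator
$$R_t=\sum_{i=3}^Q\frac{1-c_t^i}{i!}\,K_i:\nabla^i .$$
Since $1-c_t^i\le it\le is$, each application of $R_t$ multiplies the bound (A.8) by at most $L^C\eta$. An application of its time derivative $\dot R_t$ multiplies it by at most $n$.

*The expansion.* Take $\sigma=\sigma_0$ and $\Psi=R_t^jH_t$ with $j<Q$. We apply Lemma L4 to the blocks $Y^{[i]}$ and the functions $\partial_a\Psi(c_t\sum_iY^{[i]})$.

Its hypotheses follow from (A.8) and Lemma L6(a). The sum $z$ of the terms of a hybrid has $|z|_*\prec1$. Each data direction costs a factor $L^C\eta$, and each coordinate direction costs at most $e^{CL}$. Hence, up to a negligible error,
$$\mathbb E\{Y^\top\nabla\Psi(c_tY)\}=\sum_{i=2}^Q\frac{c_t^{i-1}}{(i-1)!}\,K_i:\mathbb E\nabla^i\Psi(c_tY).$$
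We also have $\partial_tH_t=\frac12K_2:\nabla^2H_t$. The following derivative therefore telescopes:
$$\frac d{dt}\sum_{j<Q}\frac1{j!}\,\mathbb E(R_t^jH_t)(c_tY)=-\frac{\mathbb E(\dot R_tR_t^{Q-1}H_t)(c_tY)}{(Q-1)!}+\frac{\text{negligible}}{c_t}.$$
The right side has a negligible integral over $[0,1]$. So, up to a negligible error,
$$F(\tau)=\sum_{j,k<Q}\frac1{j!}\,R_1^jH_1^{(k)}(0)\Big|_{\sigma=\sigma_0}.\tag{A.10}$$

*The size of the terms.* The term $j=k=0$ equals $F(1)$. Expand $R_1^j$, and give the term containing $H_1^{(k)}$ and $K_{i_1},\dots,K_{i_j}$ the weight $k+\sum_a(i_a-2)$.

Let $E_m(\sigma)$ be the sum of the terms of weight $m\ge1$. By (A.8) and (A.9),
$$|E_m(1)|\le(L^C\delta)^m,\qquad|E_m'(\sigma)|\le\{L^C(\delta+\epsilon/\sigma)\}^m .$$
Integrating over $[\sigma_0,1]$ gives
$$E_1(\sigma_0)\lesssim\delta,\qquad \sum_{m\ge2}|E_m(\sigma_0)|\lesssim\delta^2+\epsilon^2/\sigma_0\le\sigma_0.$$

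The terms of weight one are $E_1=H_1^{(1)}(0)+\frac16K_3:\nabla^3H_1^{(0)}(0)$. In case (ii) they vanish. To see this, note that $V$, $Z$ and $q$ take values in the subspace where each appended coordinate is the negative of its partner. On that subspace $\Phi_{s,\sigma}$ is even. So for $z_1$ in that subspace, $H_1^{(0)}$ is even in $z$ and $H_1^{(1)}$ is odd. We conclude that
$$F(\tau)-F(1)\lesssim\begin{cases}\sigma_0+\delta&\text{in case (i)},\\ \sigma_0&\text{in case (ii)}.\end{cases}\tag{A.11}$$

### A.5 Step 3: removing the smoothing

The event $|g|_\infty>L$ has negligible probability, and $\mathcal Y$ is invariant under adding a constant to all thresholds. By (F3),
$$\rho\le\sup_{y\in\mathcal Y}|F(0)-F(1)|+L^C\sigma_0.$$
With (A.7) and (A.11), this gives $\rho\le L^C\sigma_0+L^{C-\beta}\rho$ in case (ii). In case (i) there is an additional term $L^C\delta$. Choosing $\beta\ge C+1$ completes the proof. $\square$

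## B Proof of Proposition 2

Repeat Sections A.2, A.4 and A.5 with $S=Y=V$ and with $\delta=\tau=0$. Omit $\lambda$ and $q$, so that $H_t=\Phi_{t,\sigma}$. Let $Y^{[i]}$ be $n^{-1/2}$ times a sum of $h$ consecutive $X_t$.

For $v\in\mathcal U_{s,\sigma}$ we have $v^\top Y^{[i]}\prec\epsilon/\sigma=\eta$, which replaces Lemma L6. Step 1 is not needed. The terms of weight one contribute $\lesssim\epsilon+\int_{\sigma_0}^1(\epsilon/\sigma)\,d\sigma\lesssim\epsilon$. Hence $\rho\lesssim\sigma_0=\epsilon L^{2\beta}$. $\square$

## C Proof of Theorem 1

We may assume $\delta\le L^{-C'}$ for any fixed $C'$. Take an $n^{-4}$-net of $\mathcal J$ contained in $\mathcal J$, and $n^2$ equally spaced angles $\phi$. For each pair in $\mathcal I$, each $\omega$ in the net and each angle, use the weights
$$a_j(k)=\mathrm{Re}\{e^{-\iota\phi}w_k(\omega)\}.$$
Then $d\le Cn^6r$.

The normalized estimator and both Gaussian processes are trigonometric polynomials with Lipschitz constants $\prec n^2$. The bias from the window is at most $C\sqrt n\,e^{-cl}\le1/n$. Consequently, the square roots of $\mathcal T$, $\mathcal T^G$ and $\check{\mathcal T}^G$ differ from $|\hat S|_\infty$, $|Z|_\infty$ and $|\check Z|_\infty$, respectively, by quantities $\prec1/n$.

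Each of the two trimmed ends is a quadratic form on $2l$ times with entries $O((nl)^{-1/2})$. By Lemma L5, $\|V_j-\check V_j\|_2\lesssim\delta$. This has two consequences. Condition 3 implies $\Sigma_{jj}\ge C_5/2$, and the Gaussian vectors can be coupled so that $|Z-\check Z|_\infty\prec\delta$. Part (ii) now follows from Proposition 1(ii) and (F3). Part (i) follows from the coupling and (F3).

For part (iii), Lemmas L3 and L6 and (A.1) give $\hat S_j\prec\Sigma_{jj}^{1/2}+\delta$. The same bound holds for $Z_j$ and $\check Z_j$. If $C_0$ is large, then with probability at least $1-1/n$ all coordinates with $\Sigma_{jj}<L^{-C_0}$ are below $\sqrt{u_0}/2$ in modulus. Replace them by copies of any remaining coordinate and argue as before. If none remains, all the probabilities being compared exceed $1-C/n$. $\square$

## D Proof of Theorem 2

Let $\{x_{1,t}\}$ and $\{x_{2,t}\}$ be independent standard Gaussian white noises, and write $w_k=w_k(\pi/2)$. Even lags carry the real part and odd lags carry the imaginary part. So Condition 3 holds when $l$ is large.

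### D.1 Proof of Theorem 2(i)

The statistic $\mathcal T$ is the same for $\mathcal I=\{(1,2)\}$ and for $\mathcal I=\{(1,2),(2,1)\}$. We show that the two Gaussian laws differ.

The Gaussian analogue replaces the products $x_{1,s}x_{2,t}$ by independent standard normal variables. The variable $\check Z_{12}$ restricts $t$ to $(l,n-l]$, whereas the conjugate of $\check Z_{21}$ restricts $s$. These two variables therefore equal $G_0+D_1$ and $G_0+D_2$, with independent summands. Here $G_0$ has density bounded below on the disc of radius 2, and
$$\mathbb E|D_i|^2=(\tilde nl)^{-1}\sum_k|k||w_k|^2\asymp\delta^2.$$
Comparing two translated unit discs gives
$$\mathbb P(|G_0+D_1|\le1<|G_0+D_2|)\ge c\,\mathbb E\big[|D_1-D_2|\,;\ |D_1|\le1,\ |D_2|\le1\big]\ge c\delta .$$
So $\check\varrho\ge c\delta/2$ for one of the two index sets. $\square$

### D.2 Proof of Theorem 2(ii)

In the examples below, $\mathcal T\prec1$ and $\mathcal T^G\prec1$. Integrating the distribution functions gives
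$$|\mathbb E\mathcal T^k-\mathbb E(\mathcal T^G)^k|\le\varrho\log^Cn+n^{-2}\qquad(k=1,2).\tag{D.1}$$

*The term $l/n$.* Take $\mathcal I=\{(1,2)\}$, and regard $x_1,x_2$ as vectors in $\mathbb R^n$. Let $M_0=(nl)^{-1/2}(w_{s-t})$, let $\Pi$ be the centring projection, and put $M=\Pi M_0\Pi$. Then $\mathcal T=|x_1^\top Mx_2|^2$.

By Abel summation, the row sums of $(w_{s-t})$ are bounded. Hence replacing $M_0$ by $M$ changes $\|M_0\|_{\rm F}^2$ and $\mathrm{tr}(M_0^\top M_0)$ by $O(1/(nl))$. Conditioning on $x_2$,
$$\mathbb E\mathcal T^2=2\,\mathbb E|Mx_2|^4+\mathbb E|x_2^\top M^\top Mx_2|^2\ge\mathbb E(\mathcal T^G)^2+2\,\mathrm{Var}(|Mx_2|^2)-C/(nl).$$
Since $M$ is Hermitian, $\mathrm{Var}(|Mx_2|^2)=2\|\mathrm{Re}\,M^2\|_{\rm F}^2\ge\mathrm{tr}\,M^4$.

Restrict the sequence $e^{-\iota\pi t/2}$ to disjoint intervals of length $4\lfloor c_0l/4\rfloor$ and normalize. This gives at least $cn/l$ orthonormal vectors $u$ with $\Pi u=u$ and $u^*Mu\ge c\delta$. Thus $\mathrm{tr}\,M^4\ge cl/n$. By (D.1), $\varrho\ge(l/n)/\log^Cn$.

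*The term $n^{-1/2}$.* Let $\zeta_t$ be random signs and let $N_t$ be uniform on $[n^2]$, all mutually independent and independent of $x_1,x_2$. Add the series
$$x_{2+j,t}=x_{1,t}+\zeta_t1\{N_t=j\},\qquad j\in[n^2],$$
and add the pairs $(2+j,2)$ to $\mathcal I$. Conditions 1–3 still hold. Each new Gaussian coordinate differs from $Z_{12}$ by a variable of variance $O(n^{-2})$. So $\mathbb E\mathcal T^G$ increases by $O(n^{-1}\log n)$.

Put $z=Mx_2$ and $S=x_1^\top z$. If the value $N_s$ occurs only once, then $\mathcal T$ increases by at least the positive part of $2\zeta_s\mathrm{Re}(z_s\bar S)$.

The Gram matrix $\{\mathrm{Re}(z_s\bar z_t)\}$ has rank at most 2 and trace $|z|^2$, so its squared Frobenius norm is at least $|z|^4/2$. Hence, for some $s$ depending only on $x_2$, the conditionally Gaussian variable $\mathrm{Re}(z_s\bar S)$ has variance at least $|z|^4/(2n)$. It follows that $\mathbb E\mathcal T$ increases by at least $c\,\mathbb E|z|^2/\sqrt n\ge c/\sqrt n$.

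By (D.1), $\varrho\ge n^{-1/2}/\log^Cn$ for the original or the enlarged index set. Taking the worse of the examples proves the claim. $\square$

## E Proofs of Proposition 3 and Theorem 3

### E.1 Proof of Proposition 3

Discretize as in Section C. Write $\check V_j=\tilde n^{-1/2}\sum_te_{j,t}$, and put
$$D_j(\phi)=\tilde n^{-1/2}\sum_te_{j,t}e^{\iota t\phi/b}.$$
Define $\hat D_j$ in the same way from $x-\bar x$ and $\hat\gamma$. Let $\pi$ be the probability density with characteristic function $\mathcal K$. The conditional covariance of the bootstrap vector is $\hat\Sigma_{jk}=\int\hat D_j\overline{\hat D_k}\,\pi$.

By Lemma L5, $D_j(\phi)\prec1$ for every $\phi$. By Lemma L3, the terms of $\hat D_j-D_j$ containing a single factor $\bar x$ are $\prec\delta$. The remaining change in $e_{j,t}$ is constant in $t$ and is $\prec\epsilon$. Since $\sum_t|\mathcal K(t/b)|\le Cb$, replacing $\hat D$ by $D$ changes $\hat\Sigma_{jk}$ by $\prec\sqrt{b/n}$.

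Next put $m=(n/b)^{3/5}$ and $\mathcal K_m(u)=\mathcal K(u)\max(1-|u|/m,0)$, with corresponding density $\pi_m$. By Plancherel's theorem, $\int(\pi-\pi_m)^2\le C/m$. Both kernels are Lipschitz, so both densities have mass at most $C/R$ outside $[-R,R]$. Taking $R=m^{1/3}$ gives $\int|\pi-\pi_m|\le Cm^{-1/3}$. Replacing $\mathcal K$ by $\mathcal K_m$ therefore costs $\prec(b/n)^{1/5}$.

It remains to study
$$\tilde n^{-1}\sum_{s,t}\mathcal K_m\{(s-t)/b\}\,e_{j,s}e_{k,t}.$$
Split the range of $s$ into intervals of length $\lceil mb\rceil$. Each piece involves $O(mb)$ consecutive times, and it is $\prec mb/n$ by the Fourier representation and Lemma L5. The pieces form a mixing sequence. By Lemma L3, the centred total is $\prec\sqrt{mb/n}=(b/n)^{1/5}$.

Finally, (F2) gives
$$|\mathrm{Cov}(e_{j,s},e_{k,t})|\le Ce^{-c|s-t|}+Cl^{-1}e^{-c\max(|s-t|-l,0)}.$$
So the mean differs from $\mathrm{Cov}(\check V_j,\check V_k)$ by at most $Cl/b$.

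Altogether, the largest entry $\Delta$ of $|\hat\Sigma-\mathrm{Cov}\,\check V|$ is $\prec l/b+(b/n)^{1/5}$. Proposition 2.1 of Chernozhukov et al. (2022) states that the orthant probabilities of two centred Gaussian vectors differ by at most $C\Delta^{1/2}\log d$, provided that one of them has variances bounded below. Hence, with probability at least $1-1/n$, the conditional law of $\mathcal T^*$ is within $e_n/2$ of the law of $\check{\mathcal T}^G$. Theorem 1(i) completes the proof. $\square$

### E.2 Proof of Theorem 3

On the event just described, $\widehat{\rm cv}_\alpha$ lies between the quantiles of $\check{\mathcal T}^G$ at the levels $1-\alpha\pm e_n$. Under $H_0$ we have $T_n=\mathcal T$, so part (i) follows from Theorem 1(i).

For part (ii), a union bound over the grid shows that these quantiles are at most $C\log(nr)$. At any single entry and frequency, $\sqrt{n/l}\,|\hat f_{ij}(\omega)-f_{ij}(\omega)|$ is bounded in probability. Apply this at a point where $|f_{ij}(\omega)|$ is at least half its supremum. $\square$

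## F Proofs of the auxiliary lemmas

### F.1 Proof of Lemma L1

Write $P=P(y)$, $\ell=\log(ed/P)$, $m=\mathbb E(G\mid G\le y)$ and $\Delta=y-m$.

*Choice of $I$.* Start with $I$ empty, and add an index $j$ as long as some $j$ satisfies $\sigma_{j|I}>20\Delta_j$. Let $N$ be the final size of $I$.

We have $\mathbb E(|G_j-m_j|\mid G\le y)\le2\Delta_j$. By Markov's inequality, the event $\sum_{j\in I}|G_j-m_j|/\Delta_j\le4N$ has probability at least $P/2$. On the other hand, $(G_j/\Delta_j)_{j\in I}$ has density at most $(20\sqrt{2\pi})^{-N}$, and the event describes a set of volume $(8N)^N/N!\le(8e)^N$. Hence $P/2\le2^{-N}$, as required.

Since $\sigma_{j|I}\le20\Delta_j$ for every $j$, it remains to prove
$$\sum_j\Delta_j\partial_jP(y)\le C\ell^4P.\tag{F.1}$$

*Projection onto the orthant.* Write $G=\Omega^{1/2}g$. Then $\{G\le y\}=\{g\in\bar m+K\}$, where $\bar m=\Omega^{-1/2}m$ and $K=\{z:\Omega^{1/2}z\le\Delta\}$. Jensen's inequality gives $|\bar m|^2\le2\ell$.

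Given $G\le y$, the nonnegative variable $(y_j-G_j)/\Omega_{jj}^{1/2}$ has density at most $1/(P\sqrt{2\pi})$. Its mean is therefore at least $P$. So $K$ contains the centred ball of radius $P$.

For $a\in[1,2]$, let $R$ be $ag$ minus its projection onto $K$, and let $J$ be the set of constraints active at that projection. Let $\Pi_J$ project onto the span of their normals, and put $u(a)=\mathbb E|R|^2$. Gaussian concentration gives $u(1)\le C\ell$.

The vector $R$ lies in the range of $\Pi_J$, and its Jacobian in $g$ is $a\Pi_J$ almost everywhere. Stein's identity, used as in Meyer and Woodroofe (2000), gives
$$\tfrac12u'(a)=\mathbb E(g^\top R)=a\,\mathbb E|J|\le u(a)^{1/2}(\mathbb E|\Pi_Jg|^2)^{1/2}.$$
Summing over all deterministic sets $J'$,
$$\sum_{J'}(2d)^{-|J'|}\,\mathbb Ee^{|\Pi_{J'}g|^2/4}\le\{1+1/(\sqrt2d)\}^d\le e.$$
By Jensen's inequality, $\mathbb E|\Pi_Jg|^2\le4\log(2d)\,\mathbb E|J|+4$. Hence both $\mathbb E|J|$ and $u'$ are at most $C\ell(u+1)$. At $a=1+1/\ell$, Gronwall's inequality gives $u\le C\ell$ and $\mathbb E|J|\le C\ell^2$.

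*Shrinking the orthant.* Fix this value of $a$. With probability at least $1/2$, the vector $R$ has norm at most $C\sqrt\ell$ and lies in the span of at most $C\ell^2$ normals. The set of such vectors has a $P/(4\ell)$-net of size $e^{C\ell^3}$. So for some point $z$ of the net,
$$\mathbb P\{ag-z\in(1+1/(4\ell))K\}\ge e^{-C\ell^3}.$$
Define $t$ by $1-t=(1+1/(4\ell))/a$, so that $t\ge3/(8\ell)$.

For any set $A$ and vector $z'$, the Cauchy–Schwarz inequality gives $\mathbb P(g\in A+z')\ge\mathbb P(g\in A)^2e^{-|z'|^2}$. Therefore
$$P(y-t\Delta)=\mathbb P\{g\in\bar m+(1-t)K\}\ge e^{-C\ell^3}.$$
The function $\log P(\cdot)$ is concave by Prékopa's theorem. Thus
$$\frac1P\sum_j\Delta_j\partial_jP(y)\le\frac{\log P(y)-\log P(y-t\Delta)}t\le C\ell^4,$$
which is (F.1). $\square$

### F.2 Proof of Lemma L2

Put $\zeta=e^{-L^5}$, $m=\lceil4L^5\rceil$, $\Lambda=L^{21}$ and $D=e^{7L}$. We prove by induction on $k\le L^3$, for all admissible $\Omega$ at once, that
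$$\|\nabla^kP(y)\|_{\mathcal U_{km}}\le\Lambda^kP(y)+D^k\zeta.\tag{F.2}$$
The case $k=0$ is trivial. Assume (F.2) up to order $k$.

*Conditioning.* For an index set $I$, the mixed derivative factors as $\partial_IP(z)=\varphi_I(z_I)P^I(z)$. Here $\varphi_I$ is the density of $G_I$, and $P^I(z)=\mathbb P(G_{I^c}\le z_{I^c}\mid G_I=z_I)$.

The function $P^I$ is the distribution function of the regression residual, composed with a linear map. The residual covariance is again admissible. Its sets $\mathcal U_{m'}$ pull back into $\mathcal U_{m'+|I|}(\Omega)$. So (F.2) applies to $P^I$, with the sparsity increased by $|I|$.

Write $\bar z=\Omega_{II}^{-1/2}z_I$. In these coordinates, $\nabla^i\varphi_I=(-1)^i\varphi_I\,\mathbb E(\bar z+\iota g)^{\otimes i}$. Hence, for $|I|\le m$,
$$\|\nabla^i\varphi_I\|_{\mathcal U_{|I|}}\le(|\bar z|+L^3)^i\varphi_I .$$
Take $I=\{j\}$ and apply Leibniz's rule, treating $|\bar z|\le L^3$ and $|\bar z|>L^3$ separately. Since $(\Lambda+2L^3)^k\le e\Lambda^k$, we obtain
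$$\|\nabla^k\partial_jP\|_{\mathcal U_{km+1}}\le e\Lambda^k\partial_jP+e^{3L}D^k\zeta.\tag{F.3}$$

*The induction step.* Suppose first that $P(y)\le\zeta^2$. Move the derivatives onto the Gaussian density and apply the Cauchy–Schwarz inequality. Each entry of $\nabla^{k+1}P(y)$ is then at most $\zeta(L^2e^{3L/2})^{k+1}$. Expanding in coordinate vectors proves (F.2) at order $k+1$.

Otherwise take $I$ from Lemma L1, so that $|I|<m$. Keeping $I$ fixed, differentiate the identity
$$P(y)=\int_{\mathbb R_+^I}(\varphi_IP^I)(y-z)\,dz$$
$k+1$ times.

Consider first the terms in which at least one derivative falls on $\varphi_I$. They involve (F.2) only up to order $k$. The region where the standardized argument of $\varphi_I$ has norm at most $L^3$ contributes at most $CL^6(\Lambda^kP+D^k\zeta)$. The remaining region has Gaussian mass at most $e^{-L^6/4}$ and contributes at most $D^k\zeta$.

The last term is $\varphi_I\nabla^{k+1}P^I$. We have $\nabla P^I=\sum_{j\notin I}\sigma_{j|I}\,v_j\,\partial_jP^I$, where $v_j\in\mathcal U_{|I|+1}(\Omega)$ is the coefficient vector of the standardized residual of $G_j$. Apply (F.3) to the residual and integrate. By Lemma L1, this term contributes at most
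$$e\Lambda^k\sum_j\sigma_{j|I}\,\partial_jP+e^{6L}D^k\zeta\le CL^{20}\Lambda^kP+e^{6L}D^k\zeta .$$

Adding the contributions proves (F.2) at order $k+1$. The lemma follows from (F.2) and (F.3). $\square$

### F.3 Proof of Lemma L3

Fix $k$. Truncate each $X_t$ at $(kL)^Ca$ and recentre it. This changes each moment and cumulant of order $j\le k$ by less than $a^j$. Then merge runs of $(kHL)^C$ consecutive terms and rescale. We may therefore assume that $|X_t|\le1$ and that the mixing coefficient at lag 2 is at most $\alpha_0=(kn)^{-Ck}$.

We cut $[N]$ into intervals according to variance, a device also used by Dolgopyat and Hafouta (2023). End each interval as soon as the variance of its sum reaches 8, and let $m$ be the number of intervals. Up to a total error $CN^2\alpha_0$, only neighbouring terms are correlated. Hence $8(m-1)\le\theta^2+4m$, so $m\le\theta^2+2$. Within each interval, every sum of consecutive terms has standard deviation at most 8.

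Let $M$ be the maximal absolute partial sum over a subinterval of one of these intervals. Stop at the first passage and skip one term. Ottaviani's argument gives $\mathbb P(M>50)\le1/4$, and the same stopping argument then gives
$$\mathbb P(M>u+52)\le\tfrac14\mathbb P(M>u)+N\alpha_0.$$
So each interval sum has $j$th norm at most $Cj$ for $j\le4k$.

Expand $\kappa_j(U)$, for $2\le j\le k$, in the interval sums. By (F2), tuples whose indices have a gap contribute at most 1 in total. There are at most $mj^j$ other tuples. Hence $|\kappa_j(U)|\le(Cj)^{3j}m$.

The moment bound follows from the moment–cumulant formula. The bound for joint cumulants follows by polarization. $\square$

### F.4 Proof of Lemma L4

Strong mixing does not allow conditioning on the past and the future together. We avoid this by moving a cut through the sequence.

Call a random error *tiny* if its fourth norm is at most $e^{-cL^4}$. There are $e^{CL^2}$ monomials of degree at most $Q$, each of size at most $e^{CL^2}$. Tiny errors therefore remain negligible in all the operations below.

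Let $K(u)$ be the cumulant generating series of $\xi$, truncated at degree $Q$. By (F2), we may delete from $K$ all terms whose time indices have a gap. Put
$$\mathcal DH(z)=z_aH(z)-(\partial_aK)(\nabla)H(z).$$
We must show that $\mathbb E\mathcal DH(\xi)$ is negligible.

*Conditional cumulants.* If $M$ is a monomial of degree at most $Q$ in $\xi_{\ge t+2}$, then $\mathbb E(M\mid\xi_{\le t})-\mathbb EM$ is tiny.

Consider a conditional cumulant, given $\xi_{\le t_0}$, of at most $Q$ later entries. It is tiny if its time indices have a gap. It equals the unconditional cumulant, up to a tiny error, if all its indices exceed $t_0+1$. Consequently it equals the unconditional cumulant, up to a tiny error, as soon as one index exceeds $t_0+Q$. The same holds with time reversed.

*Moving the cut.* Let $K_m$ collect the terms of $K$ that involve both a time $\le m$ and a time $>m$. Let $J_m$ be the part of $\exp K_m(\nabla)$ of degree at most $Q$, and define
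$$\Lambda_m=\mathbb E\,(J_m\mathcal DH)(\xi^{(0)}_{\le m},\xi^{(1)}_{>m}).$$
Then $\Lambda_N=\mathbb E\mathcal DH(\xi)$. We show that $\Lambda_m-\Lambda_{m-1}$ is negligible for every $m$. We also show that $\Lambda_m$ is negligible when $m$ is the time of the entry $a$. These two facts prove the lemma.

Fix $m$ and the window $(m-2Q,m+2Q]$. In both $\Lambda_{m-1}$ and $\Lambda_m$, replace $H$ by its Taylor polynomial $H^\circ$ of degree $Q-1$ in the window variables, taken at zero.

Each cumulant is a combination of moments of independent copies. So the error of this replacement is a combination, of total weight $Q^{CQ}$, of derivatives of $H$ at hybrids along between $Q$ and $2Q$ data directions, possibly multiplied by one entry. The exponent in $Q^{CQ}$ is absolute. The error is at most $e^{CL}Q^{CQ}L^{-C_*Q}$, which is negligible for large $C_*$.

Now condition on the variables outside the window. The two parts of the window are conditionally independent, and $\mathcal DH^\circ$ has degree at most $Q$ in the window variables. For either cut, the conditional expectation is therefore
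$$\{e^{K^*(\nabla)}\mathcal DH^\circ\}(0),$$
where $K^*$ is the sum of the crossing terms and the conditional cumulant series of the two parts.

By the paragraph on conditional cumulants, the terms of $K^*$ involving time $m$ agree with those of $K$, up to tiny errors. All other terms are the same for both cuts. Hence $\Lambda_m-\Lambda_{m-1}$ is negligible.

Finally, suppose the entry $a$ is at time $m$. Then $\partial_aK^*$ agrees with $\partial_aK$ up to tiny errors, and
$$\{e^{K^*(\nabla)}z_aH^\circ\}(0)=\{e^{K^*(\nabla)}(\partial_aK^*)(\nabla)H^\circ\}(0).$$
So $\Lambda_m$ is negligible. $\square$

### F.5 Proof of Lemma L5

Put $X=(x^\top A\mathsf CAx)^{1/2}+|Ax|_\infty+\sqrt N\,a$. Lemma L3 gives $|Ax|_\infty\prec\sqrt N\,a$.

Let $g\sim N(0,\mathsf C)$ be independent of $x$. By Jensen's inequality, and by Lemma L3 applied conditionally on $g$,
$$\|(x^\top A\mathsf CAx)^{1/2}\|_k\le\|g^\top Ax\|_k\le(kL)^C\big\|(g^\top A\mathsf CAg)^{1/2}+|Ag|_\infty\big\|_k .$$
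Gaussian moment bounds now give $X\prec\|\tilde A\|_{\rm F}+\sqrt N\,a$.

For even $k$, apply the exact form of (A.3) with $S=U_A$ and $\Psi(z)=z^{k-1}$. By (F2), we may delete from the quadratic factors in (A.4) the entries at time distance greater than $(kL)^C$, at a cost of at most $X^{i+1}$. Hölder's inequality and Lemma L3 then give $|\Theta_i|\le\{(kL)^CX\}^{i+1}$. Hence
$$\|U_A\|_k^k\le\sum_{i=1}^{k-1}\{(kL)^C\|X\|_k\}^{i+1}\|U_A\|_k^{k-1-i},$$
which implies $\|U_A\|_k\le2(kL)^C\|X\|_k$. $\square$

### F.6 Proof of Lemma L6

Restrict all matrices to the at most $2L^9$ series involved in $v$. We have $v^\top V=U_B$ for a symmetric block Toeplitz matrix $B=(W_{s-t})$. Here $W_k=0$ for $|k|>l$, and $\|W_k\|_{\rm F}\lesssim|v|/\sqrt{nl}$. With $\bar W=\sum_kW_k$,
$$v^\top q(z)=-z^\top\bar Wz,\qquad A_v=B-n^{-1}\mathbf 1\mathbf 1^\top\otimes\bar W.$$

*Variances of regions.* For a symmetric set $R\subset\mathbb Z^2$ with finitely many points in the band $|s-t|\le l$, put
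$$N(R)=\sum_{(s,t),(s',t')\in R}\mathrm{tr}\{W_{s-t}\Gamma(t-t')W_{t'-s'}\Gamma(s'-s)\}.$$
This equals $\|\tilde B_R\|_{\rm F}^2\ge0$, where $B_R$ is the Toeplitz matrix restricted to $R$.

Each summand vanishes off the band and is $\lesssim(nl)^{-1}|v|^2e^{-c|s-s'|-c|t-t'|}$. So the summands whose two index pairs lie on opposite sides of a given horizontal or vertical line total $\lesssim\epsilon^2|v|^2$. For sets bounded by $O(1)$ such lines, this gives two facts, each up to an error $\lesssim\epsilon^2|v|^2$:

- $N$ is monotone under inclusion.
- For $R_I=\{\max(s,t)\in I\}$ with $I$ an interval, $N(R_I)=|I|\nu$.

Here $\nu$ is the mean over $[-\pi,\pi]$ of the nonnegative function
$$G(\omega)=\mathrm{tr}\,[\{\hat W(\omega)\hat\Gamma(\omega)\}^2],\qquad \hat W=\sum_kW_ke^{-\iota k\omega},\qquad \hat\Gamma=\sum_k\Gamma(k)e^{-\iota k\omega}.$$

Fourth cumulants are summable by (F2), so $v^\top\Sigma v-2N([n]^2)\lesssim|v|^2/l$. Within the band, $R_{(l,n]}\subset[n]^2$. Since $\epsilon|v|\le\delta\theta_v$, it follows that
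$$\|\tilde B\|_{\rm F}^2\lesssim\theta_v^2,\qquad n\nu\lesssim\theta_v^2,\qquad N(R_{I_i}\cap[n]^2)\lesssim\delta^2\theta_v^2.\tag{F.4}$$

*Part (a).* The first bound follows from (F.4) and Lemma L5. For the second, we have
$$\mathrm{Var}(u^\top\lambda_I)-(|I|/n)\,u^\top\hat\Gamma(0)u\lesssim|u|^2/n\le\delta^2.$$
Taking $I=[n]$ shows that $u^\top\hat\Gamma(0)u\lesssim1$. Now apply Lemma L3.

*Part (c).* Since $G\ge0$, each of its Fourier coefficients is at most $\nu$ in modulus. Those of order greater than $2l+2h$ total at most $e^{-L^4}|v|^2$. Hence $G(0)\lesssim l\nu+\epsilon^2|v|^2\lesssim\delta^2\theta_v^2$.

Let $D=\mathrm{Cov}\,\lambda+I/l$. Then $\|D-\hat\Gamma(0)\|_{\rm F}\lesssim1/l$ and $\|\bar W\|_{\rm F}\lesssim\delta|v|$. Therefore
$$\|D^{1/2}\bar WD^{1/2}\|_{\rm F}^2\lesssim G(0)+\delta^2|v|^2/l\lesssim\delta^2\theta_v^2.\tag{F.5}$$
Diagonalizing this matrix gives (c).

*Part (b).* By (F.5), $\|\tilde A_v-\tilde B\|_{\rm F}\lesssim\delta\theta_v$. Together with (F.4), this gives the Frobenius bound.

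Write $\tilde B=\sum_i\tilde B_i$ according to the blocks. Each $\tilde B_i$ has norm $\lesssim\delta\theta_v$ by (F.4), and $\|\tilde B_i\tilde B_j\|_{\rm op}\le e^{-L^4}|v|^2$ when $|i-j|\ge2$. The Cotlar–Stein lemma gives $\|\tilde B\|_{\rm op}\lesssim\delta\theta_v$, which completes the proof. $\square$
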